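\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\rf}[1]{\texttt{Reduce-Fastest}\ensuremath{(#1)}\xspace}
\newcommand{\rmax}{\texttt{Reduce-Max}\xspace}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{When Is Bamboo Ripe for Cutting?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A robotic gardener looks after $n$ bamboos whose daily growth rates sum to $1$. It can cut one bamboo per day, and it wants to keep the \emph{makespan}, the largest height ever seen, small. The strategy \rf{x} cuts the fastest bamboo of height at least $x$. Bil\`o et al.\ proved that a suitable threshold $x$ gives makespan at most $\frac{3+\sqrt5}{2}\approx 2.618$, and this has remained the best guarantee.

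We improve it to $1+\sqrt2<2.415$, for $x=\frac{1+\sqrt2}{2}$. More generally, we prove the bound $x+(\sqrt{2x}-\sqrt{x-1})^2$ for $1.063\le x\le2$. These bounds hold whatever the gardener does on the days when no bamboo has reached height $x$. In that generality they are exact, and our threshold is the unique best one. For a gardener that rests on such days, we raise the lower bound valid for all thresholds from $2.01$ to $2.23$.

We also determine what happens as $x$ approaches $1$. The worst-case makespan of \rf{x} is $\frac1\pi\ln\frac1{x-1}+O(1)$, whereas the previous upper bound had order $\frac1{x-1}$. The worst-case makespan of \rf{1} is $(\frac1\pi+o(1))\ln n$. In particular it is unbounded, which answers a question of Kuszmaul.
\end{abstract}

\section{Introduction}

Your robotic gardener has been delivered, and it comes with a single knob. The knob sets a height. Every evening the robot inspects the bamboos that have reached this height and cuts down the one that grows fastest. If you turn the knob up, the robot stands by while the garden grows. If you turn it down, the robot is so busy with the fast bamboos that it neglects the slow ones. Where should you set it?

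The setting is the \emph{Bamboo Garden Trimming (BGT) problem} of G\k{a}sieniec et al.~\cite{G17}. There are $n$ bamboos $b_1,\dots,b_n$ with growth rates $h_1\ge\dots\ge h_n>0$, where $\sum_i h_i=1$. All heights start at $0$. On each day $d=1,2,\dots$ every $b_i$ grows by $h_i$, and then the gardener may trim one bamboo to height $0$. Heights are measured just before the cut, and the \emph{makespan} of a schedule is their supremum. Makespan $2$ is always achievable, and no smaller constant is~\cite{G17,B22}.

Two greedy strategies have received most of the attention. \rmax trims a tallest bamboo. \rf{x} is the robot above: calling a bamboo \emph{ripe} if its height is at least $x$, it trims the ripe bamboo of smallest index, and it rests if there is none. Bil\`o, Gual\`a, Leucci, Proietti, and Scornavacca~\cite{B22} bounded the makespan of \rmax by $9$, and that of \rf{x}, for $x>1$, by
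\begin{equation}\label{eq:old}
\max\Big\{x+\frac{x^2}{4(x-1)},\ \frac12+x+\frac{x^2}{4(x-\frac12)}\Big\}.
\end{equation}
The minimum of \eqref{eq:old} is $\frac{3+\sqrt5}{2}\approx2.618$.

Kuszmaul~\cite{K22} lowered the bound for \rmax to $4$. He also proved that the worst-case makespan of \rf{x} is at least $\max\{x+1,2.01\}$ for every $x>0$, equals $x+1$ for $x\ge2$, and is infinite for $x<1$. Thus the best threshold lies in $[1,2)$, where \eqref{eq:old} has, to our knowledge, not been improved. For $x=1$, experiments had suggested makespan $2$~\cite{D19}. Kuszmaul gave a lower bound of $3$ and asked whether \rf{1} has any finite bound.

\subparagraph{Our results.}
Our upper bounds do not need the gardener to rest. Call a schedule \emph{$x$-compliant} if it trims the ripe bamboo of smallest index whenever some bamboo is ripe; on the other days it may do anything. Let $M(x,n)$ be the supremum of the makespan of \rf{x} over instances with $n$ bamboos, and let $M(x)=\sup_n M(x,n)$. Define $M^*(x,n)$ and $M^*(x)$ in the same way, taking the supremum over all $x$-compliant schedules as well. Clearly $M\le M^*$. Put
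\[
U(x)=x+\big(\sqrt{2x}-\sqrt{x-1}\big)^2,\qquad x_0=\frac1{24\sqrt2-33}<1.063,\qquad N=\min\Big\{n,\frac1{x-1}\Big\},
\]
where $N=n$ if $x=1$. In Section~\ref{sec:upper} we prove two upper bounds.
\begin{itemize}
\item For $x_0\le x\le2$ we have $M^*(x)\le U(x)$. In particular, \rf{\frac{1+\sqrt2}{2}} guarantees makespan $1+\sqrt2<2.415$. So does a truncated version of \rmax.
\item For $1\le x\le 2$ we have $M^*(x,n)\le\frac1\pi\ln N+O(1)$. As $x\to1$, this is an exponential improvement on \eqref{eq:old}.
\end{itemize}
In Section~\ref{sec:lower} we construct hard instances.
\begin{itemize}
\item The first bound is exact: $M^*(x)=U(x)$ for $x_0\le x\le 2$. Moreover, the minimum of $M^*(x)$ over all $x>0$ is $1+\sqrt2$, and it is attained only at $x=\frac{1+\sqrt2}{2}$.
\item We have $M(x)>2.23$ for all $x$. Also $M(x)>x+1$ for all $x<2$, so the range of Kuszmaul's formula cannot be extended.
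\item The second bound is sharp, including its leading constant, already for \rf{x}. Precisely, $M(x)=\frac1\pi\ln\frac1{x-1}+O(1)$ for $1<x\le2$, and $M(1,n)=\frac1\pi\ln n+O(\log\log n)$. Hence $M(1)=\infty$.
\end{itemize}
We do not determine the best constant for the resting gardener. Our results place $\inf_x M(x)$ between $2.23$ and $1+\sqrt2$.

\subparagraph{Other related work.}
Jasi\'nska and Kuszmaul~\cite{JK26} showed that \rmax can reach height $2.076$. Makespan $2$ is achieved by a deadline-driven rule~\cite{K22}. The trimming oracle of~\cite{B22} implements \rf{x} in $O(\log n)$ time per day. \rf{x} resembles the rate-monotonic scheduler of Liu and Layland~\cite{LL73}, except that a late cut also postpones the next request. The reciprocal of our threshold is their two-task utilization bound $2(\sqrt2-1)$. The days on which a ripe bamboo waits are covered by bamboos that each need a pause between cuts, so our problem is also related to finite versions of pinwheel covering~\cite{Ka26}.

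Two analytic ideas come from signal processing. The weight in Section~\ref{sec:logupper} is a smoothing of the continuous part of van der Maas's limit of the Dolph--Chebyshev window~\cite{vdM54}. Lemma~\ref{lem:highpass} constructs a function with only high frequencies that keeps its sign on a long interval, a phenomenon studied by Logan~\cite{L65}.

\section{New bounds on the makespan of \rf{x}}\label{sec:upper}

As in~\cite{B22,K22}, we examine an interval during which a ripe bamboo waits. The volume argument of~\cite{B22} exploits the fact that few cuts can lie close to the ends of this interval. We take this further by giving each day a weight that depends on its position, and bounding the weight that a single bamboo can collect.

For a function $y\colon\R\to[0,\infty)$ and $r\ge1$, let $Y(r)$ be the supremum of $\sum_{t\in E}y(t)$ over all finite sets $E\subset\R$ whose points are pairwise at distance at least $1/r$.

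\begin{lemma}\label{lem:weights}
Let $\ell>0$, and let $y\ge0$ be bounded, measurable, and zero outside $[-\ell/2,\ell/2]$. If $b_i$ reaches height at least $x(1+\ell)$ in an $x$-compliant schedule, then
\[
x\int_\R y\ \le\ h_i\Big(\sup y+\sum_{j<i}Y(h_j/h_i)\Big).
\]
\end{lemma}
\begin{proof}
Renumber the days so that $b_i$ becomes ripe on day $1$, is not trimmed on days $1,\dots,T-1$, and has height at least $x(1+\ell)$ on day $T$. Its height on day $T$ is less than $x+Th_i$. Writing $\delta=h_i/x$, we get $T\delta>\ell$.

On each of the days $1,\dots,T-1$ the schedule trims a ripe bamboo $b_j$ with $j<i$. Two such cuts of the same $b_j$ are at least $x/h_j$ days apart. For $\theta\in[0,1]$, assign to day $d$ the point $t_d=-\ell/2+(d-\theta)\delta$. The points assigned to the cuts of $b_j$ are at least $h_i/h_j$ apart. Bounding the weight of day $T$ by $\sup y$, we obtain
\[
\sum_{d=1}^T y(t_d)\le \sup y+\sum_{j<i}Y(h_j/h_i).
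\]
Since $T\delta>\ell$, the integral of the left side over $\theta\in[0,1]$ is $\frac1\delta\int_\R y$.
\end{proof}

\subsection{The analysis for $x_0\le x\le2$}

Here a trapezoidal weight gives the exact answer.

\begin{theorem}\label{thm:main}
For $x_0\le x\le 2$, every $x$-compliant schedule has makespan at most $U(x)=x+(\sqrt{2x}-\sqrt{x-1})^2$.
\end{theorem}
\begin{proof}
Let $p=1-\sqrt{\frac{x-1}{2x}}$, so that
\begin{equation}\label{eq:p}
1-2(1-p)^2=\frac1x\qquad\text{and}\qquad x(1+2p^2)=U(x).
\end{equation}
The hypothesis on $x$ is equivalent to $\frac12\le p\le2(\sqrt2-1)$. Fix $\ell$ with $2p^2<\ell\le2p$. Define
\[
y(t)=\min\Big\{1,\ \frac1p-\frac{|t|}{p^2}\Big\}\quad\text{for }|t|\le\frac\ell2,
\]
and $y(t)=0$ elsewhere.

We claim that $Y(r)\le r$ for all $r\ge1$. Let $t_1<\dots<t_m$ be points of $[-\ell/2,\ell/2]$ at distance at least $1/r$ from each other. Pair the first with the last, the second with the second to last, and so on. The $j$-th pair satisfies $|t_j|+|t_{m+1-j}|\ge(m+1-2j)/r$, so its weight is at most $\frac2p-\frac{m+1-2j}{rp^2}$.

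If $m=2k$, the total weight is therefore at most $\frac{2k}{p}-\frac{k^2}{rp^2}$, which is at most $r$ by the AM--GM inequality. If $m=2k+1$, the unpaired point has weight at most $1$, and the total is at most
\[
1+\frac{2k}p-\frac{k(k+1)}{rp^2}.
\]
For $k=0$ this equals $1\le r$. For $k\ge1$ we have $\sqrt{k(k+1)}\ge k+\sqrt2-1$, and hence
\[
r+\frac{k(k+1)}{rp^2}\ \ge\ \frac{2\sqrt{k(k+1)}}p\ \ge\ \frac{2k}p+\frac{2(\sqrt2-1)}{p}\ \ge\ \frac{2k}p+1 .
\]
This proves the claim.

If some $b_i$ reached height $x(1+\ell)$, Lemma~\ref{lem:weights} would now give $x\int y\le\sum_{j\le i}h_j\le1$. However, $y=1$ for $|t|\le p-p^2$, and $y$ decreases linearly to $\frac1p-1>0$ at $|t|=p^2$. Thus
\[
\int_\R y>\int_{-p^2}^{p^2}y=2p^2-(2p-1)^2=1-2(1-p)^2=\frac1x .
\]
So the makespan is at most $x(1+\ell)$. Let $\ell$ decrease to $2p^2$ and use \eqref{eq:p}.
\end{proof}

For $x=\frac{1+\sqrt2}{2}$ we have $p=1/\sqrt2$ and $U(x)=2x$. Note also that \rmax becomes $x$-compliant if it compares the truncated heights $\min\{\text{height},x\}$ and breaks ties by smallest index.

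\begin{corollary}
For $x=\frac{1+\sqrt2}{2}$, both \rf{x} and \rmax with heights truncated at $x$ guarantee makespan $1+\sqrt2<2.415$.
\end{corollary}

\subsection{The analysis for thresholds close to $1$}\label{sec:logupper}

When $x$ is close to $1$, we need a weight for which $Y(r)$ barely exceeds $r\int y$. We obtain it from a function whose Fourier transform $\hat y(\xi)=\int y(t)e^{-2\pi\ii\xi t}\,dt$ is much smaller for $|\xi|\ge1$ than at $0$.

\begin{theorem}\label{thm:logupper}
For $1\le x\le2$ we have $M^*(x,n)\le x\big(4+\frac1\pi\ln(4N)\big)=\frac1\pi\ln N+O(1)$.
\end{theorem}
\begin{proof}
Let $\tau=\ln(4N)$ and $C=\cosh\tau-1$. Since $N\ge1$, we have $C>2N-1\ge N$.

Let $I_0(z)=\sum_{k\ge0}(z/2)^{2k}/k!^2$ and $I_1=I_0'$ be the modified Bessel functions. We use the classical formula for the transform of the Kaiser window (see~\cite{KS80}):
\[
\int_{-\tau}^{\tau}I_0\big(\sqrt{\tau^2-v^2}\big)\cos(\xi v)\,dv=\frac{2\sin\big(\tau\sqrt{\xi^2-1}\big)}{\sqrt{\xi^2-1}} .
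\]
It holds for all $\tau>0$, and both sides are entire in $\xi$. Differentiating in $\tau$ gives
\[
\int_{-\tau}^{\tau}\varphi(v)\cos(\xi v)\,dv=\cos\big(\tau\sqrt{\xi^2-1}\big)-\cos(\tau\xi),
\qquad\text{where }\ \varphi(v)=\frac{\tau I_1(\sqrt{\tau^2-v^2})}{2\sqrt{\tau^2-v^2}}.
\]
Set $\varphi=0$ outside $[-\tau,\tau]$. Let $\chi$ be the indicator of $[-\frac12,\frac12]$, and let $y$ be the convolution of $t\mapsto2\pi\varphi(2\pi t)$ with $\chi*\chi*\chi$. Then $y$ is continuous, it vanishes outside $[-\ell/2,\ell/2]$ for $\ell=3+\tau/\pi$, and
\[
\hat y(\xi)=\Big(\cos\big(\tau\sqrt{\xi^2-1}\big)-\cos(\tau\xi)\Big)\Big(\frac{\sin\pi\xi}{\pi\xi}\Big)^3 .
\]
In particular $\int y=C$, and $|\hat y(\xi)|\le2/|\pi\xi|^3$ for $|\xi|\ge1$. Since $\chi*\chi*\chi\le\frac34$, we also have $\sup y\le\frac34C$.

The power series of $I_1$ shows that $\varphi$ is nonnegative, even, and nonincreasing in $|v|$. These properties are preserved by convolution: such functions are mixtures of indicators of centered intervals, and two such indicators convolve to a centered trapezoid. So $y$ has them too.

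Now let $E$ be a finite set with gaps at least $1/r$, where $r\ge1$. Label its points $\dots<t_{-1}<0\le t_0<t_1<\cdots$. Put $u=\min\{t_0,1/r\}$, or $u=1/r$ if $t_0$ does not exist. Then $|t_k|\ge|u+k/r|$ for every point $t_k$. By monotonicity and Poisson summation,
\[
\sum_{t\in E}y(t)\le\sum_{k\in\Z}y\Big(u+\frac kr\Big)=r\sum_{k\in\Z}\hat y(kr)e^{2\pi\ii kru}\le rC+\frac4{\pi^3}\sum_{k\ge1}\frac1{k^3}\le rC+\frac16 .
\]
Thus $Y(r)\le rC+\frac16$.

Suppose that $b_i$ reaches height $x(1+\ell)$. Lemma~\ref{lem:weights} gives $xC\le\frac34Ch_i+C(1-h_i)+\frac16(i-1)h_i$, that is,
\[
C\Big(x-1+\frac{h_i}4\Big)\le\frac{(i-1)h_i}6 .
\]
This implies $C\le\frac23n$. As $(i-1)h_i\le1$, it also implies $C(x-1)\le\frac16$. Hence $C<N$, a contradiction. So the makespan is at most $x(1+\ell)$, which is the stated bound. It equals $\frac1\pi\ln N+O(1)$ because $(x-1)\ln N\le(\ln N)/N\le1$.
\end{proof}

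\section{Hard gardens}\label{sec:lower}

All our instances consist of \emph{fast} bamboos, \emph{medium} bamboos, one \emph{victim}, and \emph{padding}, indexed in this order. The padding bamboos are slower than the victim and only bring the total rate up to $1$. They never delay another kind of bamboo, so we ignore them when following a schedule. We first let all fast bamboos have the same rate, as in the examples of~\cite{K22}. We then use many different rates to match Theorem~\ref{thm:logupper}.

\subsection{Gardens with one fast rate}

Take positive rationals $a,b$ and $p<q\le q'$ whose \emph{load} $a/p+b/q$ is less than $1/x$, where $x\ge1$. Let $\lambda$ be a large integer that clears all denominators below. Use $\lambda a$ fast bamboos of rate $\frac{x}{\lambda p}$, $\lambda b$ medium bamboos of rate $\frac{x}{\lambda q}$, and a victim of rate $\frac{x}{\lambda q'}$. For large $\lambda$ their total rate is less than $1$, so they can be padded to an instance.

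In this subsection, time $t$ means day $\lambda t$, and $[t,t')$ means the days $\lambda t,\dots,\lambda t'-1$. The three kinds of bamboo need time $p$, $q$, and $q'$ to ripen. Since $a<p$, \rf{x} trims the fast bamboos exactly during the intervals $[kp,kp+a)$, $k\ge1$.

\begin{theorem}\label{thm:tight}
For $1\le x\le2$ we have $M^*(x)\ge U(x)$, with equality if $x\ge x_0$. The minimum of $M^*(x)$ over $x>0$ is $1+\sqrt2$, and it is attained only at $x=\frac{1+\sqrt2}2$.
\end{theorem}
\begin{proof}
Let $1\le x<2$, and take a rational $p$ with $\frac12<p<1-\sqrt{\frac{x-1}{2x}}$. Set $q=q'=1$, $a=2p^2-p$, and $b=p-a$. The load is $1-2(1-p)^2<1/x$.

Nothing is ripe before time $p$, and $1-p+a\le p$ because $(2p-1)(p-1)\le0$. So a compliant schedule may trim all fast bamboos during $[1-p,1-p+a)$ and otherwise follow \rf{x}. It then trims the fast bamboos during $[1,1+a)$, the medium ones during $[1+a,1+p)$, and the fast ones again during $[1+p,1+p+a)$. The victim reaches height $x(1+p+a)=x(1+2p^2)$. By \eqref{eq:p}, this tends to $U(x)$ as $p$ approaches its upper limit.

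Recall from~\cite{K22} that $M(x)=x+1\ge3=U(2)$ for $x\ge2$, and that $M(x)=\infty$ for $x<1$. Together with Theorem~\ref{thm:main}, this proves the first statement and reduces the second to minimizing $U(x)=4x-1-\sqrt{8x(x-1)}$ on $[1,2]$. The identity
\[
(4x-2-\sqrt2)^2-8x(x-1)=2(2x-1-\sqrt2)^2
\]
shows that $U(x)\ge1+\sqrt2$, with equality only at $x=\frac{1+\sqrt2}{2}$.
\end{proof}

The early cuts can be replaced by giving the medium bamboos and the victim initial height $x(1-p)$. The proof of Lemma~\ref{lem:weights} works for any initial heights below $x$. Hence, for $x_0\le x\le2$, $U(x)$ is also the exact worst case of \rf{x} itself when it may be started on any garden with no ripe bamboo.

With zero initial heights and a resting gardener we obtain the following.

\begin{theorem}
For $1\le x<2$ we have $M(x)\ge(\sqrt{6x}-\sqrt{2x-1})^2>x+1$. For every $x>0$ we have $M(x)>2.23$.
\end{theorem}
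\begin{proof}
Let $1\le x<2$, and take a rational $p$ with $\frac12<p<1-\sqrt{\frac{2x-1}{6x}}$. Note that $p<\frac35$. Set $q=q'=1$, $a=6p^2-3p$, and $b=3p-1-a>0$. The load is $2-6(1-p)^2<1/x$.

Since $p+a<1<2p$, the medium bamboos are trimmed during $[1,2p)\cup[2p+a,3p)$. The fast ones occupy $[2p,2p+a)$ and $[3p,3p+a)$. The victim therefore reaches height $x(3p+a)=6xp^2$, which tends to $(\sqrt{6x}-\sqrt{2x-1})^2$ as $p$ approaches its upper limit. This exceeds $x+1$ because $(7x-2)^2-24x(2x-1)=(x-2)^2>0$.

This bound increases with $x$, and at $x=\frac{20}{17}$ it equals $\frac{143-2\sqrt{2760}}{17}>2.23$. The cases $x<1$ and $x\ge2$ follow from~\cite{K22}. It remains to treat $1\le x<\frac{20}{17}$.

For a rational $s\in(0,\frac14]$ set
\[
p=1,\qquad q=1+s,\qquad q'=1+\tfrac32s,\qquad a=1-3s,\qquad b=3s .
\]
The load is $1-\frac{3s^2}{1+s}$, which decreases from $1$ to $\frac{17}{20}$ on $[0,\frac14]$. It equals $1/x$ at some $s_0\in[0,\frac14)$, and we take $s>s_0$.

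From time $1$ on, the fast bamboos leave free exactly the intervals $[k-3s,k)$, $k\ge2$. The medium bamboos are interchangeable, and their first four rounds are listed below. Each set of ripening times is the previous set of trimming times shifted by $1+s$.
\begin{center}
\begin{tabular}{c|l|l}
round & ripening times & trimming times\\\hline
1 & all at $1+s$ & $[2-3s,2)$\\
2 & $[3-2s,3+s)$ & $[3-2s,3)\cup[4-3s,4-2s)$\\
3 & $[4-s,4+s)\cup[5-2s,5-s)$ & $[4-s,4)\cup[5-3s,5-s)$\\
4 & $[5,5+s)\cup[6-2s,6)$ & $[6-3s,6)$
\end{tabular}
\end{center}
The victim is first trimmed at time $3-3s$. It ripens again at $4-\frac32s$ and is trimmed at once. It next ripens at time $5$, and all of $[5,7-3s)$ is spent on fast and medium bamboos. So it reaches height $x(3-\frac32s)/(1+\frac32s)$. Letting $s$ decrease to $s_0$, and using $x=\frac{1+s_0}{1+s_0-3s_0^2}$, we get
\[
M(x)\ge\frac{6+3s_0-3s_0^2}{2+5s_0-3s_0^2-9s_0^3}.
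\]
The numerator minus $2.24$ times the denominator is $1.52-8.2s_0+3.72s_0^2+20.16s_0^3$. This polynomial decreases on $[0,\frac14]$ and equals $0.0175$ at $\frac14$. Hence $M(x)>2.24$ in this range.
\end{proof}

\subsection{Gardens with logarithmic makespan}

We now make \rf{x} neglect the victim for about $L$ ripening periods, provided that $x-1$ is at most about $e^{-\pi L}$. The medium bamboos will fill almost all the days that the fast ones leave free on average. The fast rates will be tuned so that, over one long stretch of time, the fast bamboos need slightly more cuts than on average. During this stretch the gardener never catches up with the medium bamboos.

Throughout, $L\ge20$ is an integer, and
\[
\tau=\pi L,\qquad m=4L,\qquad \gamma=e^{-\pi L}/40 .
\]
We start with a superposition of frequencies $\nu\ge1$ that stays positive on an interval of length $L$.

\begin{lemma}\label{lem:highpass}
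There is a real measurable function $f$, zero outside $[1,3m]$, such that $|f(\nu)|\le2\nu^{-2}$ and
\[
\int f(\nu)\cos(2\pi t\nu)\,d\nu\ge\tfrac12e^{-\tau}\qquad\text{for all }|t|\le L/2 .
\]
\end{lemma}
\begin{proof}
Let
\[
\omega(u)=\frac{u\,e^{\ii\tau u}}{(u-\ii)(u+\ii)^2(1-\ii u/m)^m}.
\]
For $|t|\le L/2$, the function $c(u)=\cos(2\pi t\sqrt{1+u^2})$ is entire and $c(\ii)=1$. If $\zeta^2=1+u^2$, then $|\zeta-u||\zeta+u|=1$, so one of $\pm\zeta$ is within distance $1$ of $u$. Hence $|c(u)|\le e^{\tau(|\im u|+1)}$. In the closed upper half-plane, $c\omega$ is therefore $O(|u|^{-2})$ at infinity, and its only pole is $\ii$. The residue theorem gives
\[
\int_\R c(u)\omega(u)\,du=\frac\pi2\Big(1+\frac1m\Big)^{-m}e^{-\tau}>0.57\,e^{-\tau}.
\]
Take real parts and substitute $\nu=\sqrt{1+u^2}$, $u>0$. The left side becomes $\int_1^\infty f_0(\nu)\cos(2\pi t\nu)\,d\nu$, where
\[
f_0(\nu)=\frac\nu u\re\big(\omega(u)+\omega(-u)\big),\qquad |f_0(\nu)|\le2\nu^{-2}\big(1+u^2/m^2\big)^{-m/2}.
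\]
For $\nu\ge3m$ we have $1+u^2/m^2\ge9$. So $\int_{3m}^\infty|f_0|\le3^{-m}=81^{-L}<0.07\,e^{-\tau}$. Take $f=f_0$ on $(1,3m]$ and $f=0$ elsewhere.
\end{proof}

Growth rates cannot be negative, so we must turn $f$ into a nonnegative density. The frequency of fast cuts will be a Riemann sum of this density, and we want it to exceed the integral.

\begin{lemma}\label{lem:riemann}
There are a continuous function $\rho$, zero outside $[1,13L]$, with $0\le\rho(\nu)\le\nu^{-2}$, and an interval $[\alpha,\alpha+L-1]\subseteq[1,17L^2]$ with the following property. If
\[
\sigma=\int\rho\qquad\text{and}\qquad F(\theta)=\frac1\theta\sum_{k\ge1}\rho\Big(\frac k\theta\Big),
\]
then $F(\theta)\le2$ for all $\theta>0$, and $F(\theta)\ge\sigma+\gamma$ for $\theta\in[\alpha,\alpha+L-1]$.
\end{lemma}
\begin{proof}
Let $f$ be as in Lemma~\ref{lem:highpass}. Let $g(\nu)=2\nu^{-2}$ on $[1,3m]$ and $g=0$ elsewhere. Then $|f|\le g$ and $|\hat f|,|\hat g|\le2$.

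Let $\kappa$ be the $m$-fold convolution of the uniform probability density on $[-\frac1{mL},\frac1{mL}]$. It is supported on $[-\frac1L,\frac1L]$, and $\hat\kappa(t)=(\frac{\sin v}{v})^m$ with $v=\frac{2\pi t}{mL}$. Consequently, for $k\ge1$,
\begin{equation}\label{eq:kappa}
\hat\kappa(t)\ge\Big(1-\frac{\pi^2}{6m^2}\Big)^m\ge\frac12\ \text{ if }|t|\le\frac L2,
\qquad
|\hat\kappa(t)|\le(2\pi k)^{-m}\ \text{ if }|t|\ge kmL .
\end{equation}
Put $\theta_0=4mL=16L^2$ and
\[
\psi(\nu)=(g*\kappa)(\nu)+(f*\kappa)(\nu)\cos(2\pi\theta_0\nu).
\]
This function is continuous and zero outside $[1-\frac1L,3m+\frac1L]$. On this interval $0\le\psi(\nu)\le4(\nu-\frac1L)^{-2}$. Poisson summation gives
\[
\frac1\theta\sum_{k\ge1}\psi\Big(\frac k\theta\Big)-\int\psi
=\re\sum_{k\ge1}\Big(2(\hat g\hat\kappa)(k\theta)+(\hat f\hat\kappa)(k\theta-\theta_0)+(\hat f\hat\kappa)(k\theta+\theta_0)\Big).
\]
Suppose that $|\theta-\theta_0|\le L/2$. By Lemma~\ref{lem:highpass} and \eqref{eq:kappa}, the term $\re(\hat f\hat\kappa)(\theta-\theta_0)$ is at least $\frac14e^{-\tau}$. Every other term with index $k$ is evaluated at a point that is at least $k(\theta-\theta_0/2)\ge kmL$. The absolute values of these terms thus sum to at most $8\sum_{k\ge1}(2\pi k)^{-m}\le16(2\pi)^{-4L}\le\frac18e^{-\tau}$. So the right side is at least $\frac18e^{-\tau}$.

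Finally, let $\beta=1-\frac1L$ and $\rho(\nu)=\frac15\psi(\beta\nu)$. This function is zero outside $[1,13L]$. For $\nu\ge1$ we have $\beta\nu-\frac1L\ge0.9\nu$, so $\rho(\nu)\le\nu^{-2}$. For $|\theta-\theta_0|\le L/2$, the estimate above gives $F(\beta\theta)-\sigma\ge\frac{1}{40\beta}e^{-\tau}\ge\gamma$. These points $\beta\theta$ form an interval of length $L-1$ inside $[1,17L^2]$. For every $\theta>0$ we also have $F(\theta)\le\theta\sum_{k\ge\lceil\theta\rceil}k^{-2}\le2$.
\end{proof}

We now describe the garden. Fix $\varepsilon\in(0,\frac18]$ and set
\[
K=221L^3,\qquad D=K^2(1-4\varepsilon)^{-K},\qquad P=\Big\lceil\frac{2(D+2)}{\varepsilon\gamma}\Big\rceil,\qquad z_*=\frac{P}{13L}.
\]
We follow the schedule up to day $H=17L^2P=Kz_*$, and we assume that
\begin{equation}\label{eq:assume}
1\le x\le1+\varepsilon\gamma/2\qquad\text{and}\qquad n\ge2P .
\end{equation}
For $z>0$ define
\[
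R(z)=\varepsilon P\int_{P/z}^\infty\frac{\rho(\nu)}{\nu}\,d\nu,\qquad\text{so that}\qquad R'(z)=\frac{\varepsilon P}{z}\,\rho\Big(\frac Pz\Big).
\]
The function $R$ is nondecreasing, zero for $z\le z_*$, and constant for $z\ge P$. For each integer $j$ with $1\le j\le R(P)$, let $z_j\in(z_*,P]$ be the smallest $z$ with $R(z)=j$.

The fast bamboos are the $b_j$ with these indices, and $b_j$ has rate $x/z_j$. Since $R$ increases by $1$ between consecutive points $z_*,z_1,z_2,\dots$, we have
\[
\sum_j\frac1{z_j}\le\int_0^\infty\frac{R'(z)}{z}\,dz=\varepsilon\sigma .
\]
We add $B=\lceil P-\varepsilon(\sigma+\gamma)P+D\rceil$ medium bamboos and the victim, all of rate $x/P$. The total rate so far is at most
\[
x\Big(\varepsilon\sigma+\frac{B+1}P\Big)\le x\Big(1-\varepsilon\gamma+\frac{D+2}P\Big)\le\Big(1+\frac{\varepsilon\gamma}2\Big)\Big(1-\frac{\varepsilon\gamma}2\Big)<1 .
\]
Each of these rates is at least $1/P$, so we have used fewer than $P$ bamboos. The remaining bamboos, more than $P$ in number, share the remaining rate equally and form the padding.

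Run \rf{x} on this instance. The $k$-th cut of a fast bamboo $b_j$ cannot occur before its \emph{nominal time} $kz_j$. For $0<t\le H$, the number of pairs $(j,k)$ with $kz_j\le t$ is $\sum_{k\ge1}\lfloor R(t/k)\rfloor$, and $R(t/k)=0$ for $k\ge K$. This number therefore lies between $\Phi(t)-K$ and $\Phi(t)$, where $\Phi(t)=\sum_{k\ge1}R(t/k)$. Moreover, $\Phi'(t)=\varepsilon F(t/P)$. Hence, for $0\le t\le t'\le H$,
\begin{equation}\label{eq:count}
\Big|\,\#\{(j,k):t<kz_j\le t'\}-\varepsilon\int_t^{t'}F(v/P)\,dv\,\Big|\le K .
\end{equation}
In particular, any interval of length $w$ that ends by day $H$ contains at most $2\varepsilon w+K$ nominal times, counted with multiplicity.

Fast bamboos can delay each other, and their delays accumulate. The next lemma shows that the delays stay small.

\begin{lemma}\label{lem:delay}
If $d\le H$ is a day and $kz_j<d-D$, then the $k$-th cut of the fast bamboo $b_j$ occurs before day $d$.
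\end{lemma}
\begin{proof}
If a fast bamboo $b_j$ is ripe on day $d$ and has been trimmed exactly $k-1$ times before that day, call $d-kz_j\ge0$ its \emph{lateness} on day $d$. For $r=0,\dots,K$, let $D_r$ be the largest lateness on any day $d\le rz_*$, or $0$ if there is none. We claim that
\begin{equation}\label{eq:rec}
D_r\le D_{r-1}+4\varepsilon D_r+K\qquad\text{for }1\le r\le K .
\end{equation}

We may assume $D_r>0$. Take $j,k,d$ attaining $D_r$. Let $c$ be the day of the previous cut of $b_j$, with $c=0$ if $k=1$. Then $b_j$ became ripe on day $c+\lceil z_j\rceil$; write this day as $d-W$. Since $c\le d-z_j\le(r-1)z_*$, we have $c\le(k-1)z_j+D_{r-1}$. It follows that $D_r\le D_{r-1}+W+1$. Since $d-W\ge kz_j$, we also have $W\le D_r$.

On each of the $W+1$ days $d-W,\dots,d$ the bamboo $b_j$ is ripe, so some fast bamboo is trimmed. The nominal times of these cuts lie in $[d-W-D_r,d]$. Hence $W+1\le2\varepsilon(W+D_r)+K\le4\varepsilon D_r+K$, which proves \eqref{eq:rec}. As $D_0=0$, iteration gives $D_K\le K^2(1-4\varepsilon)^{-K}=D$.

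Now let $j,k,d$ be as in the statement, and suppose that $b_j$ has been trimmed at most $k-1$ times before day $d$. Its last cut, or day $0$ if there was none, came no later than $(k-1)z_j+D<d-z_j$. So $b_j$ is ripe on day $d$, with lateness at least $d-kz_j>D$. This contradicts $D_K\le D$.
\end{proof}

\begin{lemma}\label{lem:starve}
If \eqref{eq:assume} holds, then $M(x,n)\ge L-2$.
\end{lemma}
\begin{proof}
Consider a day $d$ with $(\alpha+1)P\le d\le(\alpha+L-1)P$. By Lemma~\ref{lem:delay}, every fast cut with nominal time in $(d-P,\,d-D-1]$ occurs on one of the $P-1$ days $d-P+1,\dots,d-1$. By \eqref{eq:count} and Lemma~\ref{lem:riemann}, the number of these cuts is at least
\[
\varepsilon\int_{d-P}^{d}F(v/P)\,dv-2\varepsilon(D+1)-K\ \ge\ \varepsilon(\sigma+\gamma)P-D,
\]
where we used $\varepsilon\le\frac18$ and $D\ge K^2$. Fewer than $B$ of those days remain, so some medium bamboo is trimmed on none of them. That bamboo is ripe on day $d$, and the victim is not trimmed on day $d$.

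Thus the victim grows undisturbed for at least $(L-2)P$ days, and it reaches height at least $x(L-2)$.
\end{proof}

Two choices of $\varepsilon$ now give the main result of this subsection. All implied constants are absolute.

\begin{theorem}
For $1<x\le2$, both $M(x)$ and $M^*(x)$ equal
\[
\frac1\pi\ln\frac1{x-1}+O(1).
\]
For $1\le x\le2$ and $N=\min\{n,\frac1{x-1}\}\ge3$,
\[
\frac1\pi\ln N-O(\log\log N)\ \le\ M(x,n)\ \le\ M^*(x,n)\ \le\ \frac1\pi\ln N+O(1).
\]
In particular, the worst-case makespan of \rf{1} on $n$ bamboos is $(\frac1\pi+o(1))\ln n$.
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:logupper}. For the lower bounds we may assume that $\frac1{x-1}$, respectively $N$, is large enough for the integer $L$ chosen below to be at least $20$.

For the first statement take $\varepsilon=\frac18$ and $L=\big\lfloor\frac1\pi\ln\frac1{640(x-1)}\big\rfloor$. Then \eqref{eq:assume} holds for all large $n$, and Lemma~\ref{lem:starve} gives $M(x)\ge L-2$.

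For the second take $\varepsilon=\frac1{8K}$. Bernoulli's inequality gives $D\le2K^2$, so $P=O(K^3/\gamma)=O(L^9e^{\pi L})$. Since $P\ge\frac2{\varepsilon\gamma}$, both conditions in \eqref{eq:assume} hold whenever $N\ge2P$. This allows $L=\frac1\pi\ln N-O(\log\log N)$, and Lemma~\ref{lem:starve} applies again.
\end{proof}

\end{document}
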